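\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\inftyone}{\ensuremath{(\infty,1)}}
\newcommand{\strong}[1]{\textbf{\textup{#1}}}
\newcommand{\Top}{\mathbf{Top}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\nil}{\varnothing}

\title{All topological spaces form an elementary $\infty$-topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
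Arbitrary topological spaces, taken up to homotopy equivalence, form a locally cartesian closed \inftyone-category with enough univalent universes.
That is, every map is classified by a univalent map whose pullbacks are closed under dependent sums, dependent products, and fibrewise finite limits and colimits.
No large cardinals are needed: for a map between second-countable spaces, the universe can be second-countable.
The one remaining axiom proposed by Shulman for elementary $\infty$-toposes, the existence of a subobject classifier, is false.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\HH$ be the \inftyone-category obtained from the category $\Top$ of \emph{all} topological spaces by inverting the homotopy equivalences.
Low \cite{Low} recently proved that $\HH$ is cartesian closed, although $\Top$ is not.
Earlier results concerned weak universal properties or completions: $\Top$ has weak exponentials and weak dependent products \cite{Rosicky,CR}, and the exact completion of its homotopy category is locally cartesian closed \cite{Emmenegger}.
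For weak and strong homotopy dependent products in general, see \cite{BM:exact,Besten}.

We determine how much of the structure of an $\infty$-topos is present in $\HH$.
Say that a morphism $u$ \strong{classifies} $p$ if $p$ is a pullback of $u$, and that $u$ is \strong{univalent} if, for every $p$, the space of pullback squares from $p$ to $u$ is empty or contractible.
(For equivalent definitions, see \cite{GK} and \cite[Proposition~2.13]{Petrowitsch}.)
The \strong{weight} of a space is the least cardinality of a basis.
We prove the following.
\begin{enumerate}
\item $\HH$ is locally cartesian closed (theorem~\ref{thm:lccc}).
\item For every infinite cardinal $\kappa$, every map between spaces of weight $\le\kappa$ is classified by a univalent map $u$ between spaces of weight $\le\kappa$, such that the maps classified by $u$ are closed under composition, dependent products, diagonals, and fibrewise limits and colimits of size $\le\kappa$ (theorem~\ref{thm:main}).
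\item $\HH$ has no subobject classifier (theorem~\ref{thm:no-omega}).
\end{enumerate}
Low's theorem is the case of (1) in which the base is a point.
By (1) and (2), $\HH$ is an \strong{elementary $\infty$-topos} in the sense of Apol and Petrowitsch \cite{AP}, \cite[Definition~2.16]{Petrowitsch}: it is finitely complete and locally cartesian closed, and each morphism is classified by a univalent one whose pullbacks are closed under composition, dependent products and diagonals.
This is the notion that corresponds to homotopy type theory in the recent proofs of the internal language conjecture \cite{Maruyama,Petrowitsch}, though we do not construct a strict model here.
Shulman's earlier definition \cite{Shulman} also asks for finite colimits, for universes closed under finite limits and colimits, and for a subobject classifier.
Thus $\HH$ satisfies every one of his axioms except the last.

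The main difficulty is (2).
The classical classifying spaces for fibrations \cite{May} are not enough, because a fibration over a general space need not be locally trivial in any sense.
Nor can one classify all maps with small fibres: by (3), this is impossible even for fibres with at most one point.
Instead, we take the points of the universe to be \emph{arbitrary} subsets of one fixed space, each equipped with a well-founded certificate of how it was built, and we let the topology see only the certificate.
Certificates can be averaged, which leads to univalence.
That the tautological family is a fibration is then proved by a fixed point argument.

To describe the fixed space, let $\kappa$ be an infinite cardinal and let $D$ be the powerset of $\kappa$, with the topology generated by the sets $\{x \mid j\in x\}$ for $j\in\kappa$.
Call a map \strong{initial} if its domain has the initial topology.
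Every space of weight $\le\kappa$ has an initial map to $D$, which is an embedding if the space is $T_0$.
We use this to regard the unit interval $I$ as a subspace of $D$, and to fix an embedding $\omega\mapsto\bar\omega$ of the compact-open path space $D^I$ in $D$.
Partitions of $\kappa$ give order-preserving homeomorphisms $D^n\to D$ for finite and countably infinite $n$, which we write as $\tup{x_0,x_1,\ldots}$.
Finally, choose a bijection $(a,j)\mapsto[a,j]$ from the set of pairs with $a\subseteq\kappa$ finite and $j\in\kappa$ to $\kappa$, and define:
\[
g\cdot x=\{j \mid [a,j]\in g \text{ for some finite } a\subseteq x\}
\]
This \strong{application} map $D\times D\to D$ is continuous, and it satisfies $(g\cup g')\cdot x=(g\cdot x)\cup(g'\cdot x)$.

\subsection*{Acknowledgements}

The space $D$ with its application is the graph model of Plotkin and Scott \cite{Scott}, and our formula for dependent products is the usual one from realisability; compare \cite{BBS}.
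The idea of using specialisation paths to make a weak function space homotopy-coherent is taken from \cite{Low}.
Sattler and Vezzosi \cite{SV} build partially univalent universes inside type theory as truncated inductive families over an ambient univalent universe.
Our definition has the same shape, with Milnor's join \cite{Milnor} as the truncation, but no ambient univalent universe is available to us.
Related constructions are univalent completion \cite{BM:univalent}, the join construction \cite{Rijke}, and the universe of cubical assemblies \cite{Uemura}.
Lemma~\ref{lem:universe-fibrant} adapts Kleene's method of effective transfinite recursion, and lemma~\ref{lem:concordance} is modelled on the glueing operation of cubical type theory \cite{CCHM}.

\section{The dependent product}

For spaces $X$ and $Y$ over $B$, let $\Map_B(X,Y)$ be the Kan complex whose $n$-simplices are the continuous maps $|\Delta^n|\times X\to Y$ over $B$.
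We omit $B$ when it is a point.
As in \cite{Low}, the complexes $\Map(X,Y)$ are the mapping spaces of $\HH$.
An \strong{equivalence over $B$} is a fibre homotopy equivalence.
We use three standard facts.
\begin{enumerate}
\item[(S1)] $\Map_B(T,-)$ preserves products and sends fibrewise homotopy pullbacks (formed with paths) to homotopy pullbacks; dually for coproducts and double mapping cylinders.
Hence $\HH$ is complete and cocomplete.
Moreover, up to equivalence over $B$, the fibrewise homotopy pullback or double mapping cylinder depends only on the isomorphism class of the diagram in the homotopy category of spaces over $B$.
\item[(S2)] If $Y\to B$ is a Hurewicz fibration, then $\Map(X,Y)\to\Map(X,B)$ is a Kan fibration.
Hence $\Map_B(X,Y)$ is the mapping space in $\HH_{/B}$, and strict pullbacks of $Y\to B$ are pullbacks in $\HH$.
These two conclusions persist if $Y$ is only equivalent over $B$ to a Hurewicz fibration.
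In particular, a map over $B$ between two such spaces is an equivalence over $B$ as soon as it is a homotopy equivalence.
\item[(S3)] A map over $B$ that is an equivalence over each member of a numerable cover of $B$ is an equivalence over $B$ \cite[Theorem~3.3]{Dold}.
Countable covers by cozero sets are numerable.
\end{enumerate}

A \strong{family} over $B$ is a subspace $A\subseteq B\times D$, or equivalently an arbitrary assignment of subsets $A_b\subseteq D$ to the points $b\in B$.
The pullback of a family along a continuous map is again a family.

\begin{lemma}
\label{lem:graph}
\leavevmode
\begin{enumerate}
\item[(a)] Let $O\subseteq X$ be open and let $f:X\to D$ and $g:O\to D$ be continuous, with $f(x)\subseteq g(x)$ on $O$.
The map equal to $g$ on $O$ and to $f$ elsewhere is continuous.
In particular, $g$ extends continuously by $\nil$.
\item[(b)] If $X\to X'$ is initial, every continuous map $X\to D$ factors continuously through $X'$.
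\item[(c)] If $A$ is a family over $W$ and $f:A\to D$ is continuous, there is a continuous $g:W\to D$ with $g(w)\cdot a=f(w,a)$ for all $(w,a)\in A$.
\item[(d)] Every continuous map $D\to D$ has a fixed point.
\end{enumerate}
\end{lemma}
\begin{proof}
A continuous map to $D$ is the same as a $\kappa$-indexed list of open sets, which gives (a) and (b).
For (c), extend $f$ to $W\times D$ by (b) and put $g(w)=\{[a,j]\mid j\in f(w,a)\}$, where $a$ ranges over the finite sets.
This is continuous, and $g(w)\cdot x=f(w,x)$ because $f(w,x)$ is the union of the $f(w,a)$ with $a\subseteq x$ finite.
For (d), a continuous map is monotone, and $D$ is a complete lattice.
\end{proof}

In the situation of (c), we say that $g$ \strong{realises} $f$.
Given a family $A$ over $B$ and a family $C$ over the space $A$, define a family $\Pi(A,C)$ over $B$ by:
\[
\Pi(A,C)_b=\{g\in D \mid g\cdot a\in C_{b,a}\text{ for all }a\in A_b\}
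\]
This commutes strictly with pullback in $B$, and application gives a continuous evaluation map $\Pi(A,C)\times_B A\to C$ over $A$.

\begin{lemma}
\label{lem:pi}
For every space $X$ over $B$, evaluation induces a homotopy equivalence:
\[
\Map_B(X,\Pi(A,C))\to\Map_A(X\times_B A,C)
\]
\end{lemma}
\begin{proof}
By lemma~\ref{lem:graph}(c), every map $f:X\times_B A\to C$ over $A$ has a realiser $X\to\Pi(A,C)$.
Any two realisers $g_0,g_1$ of $f$ are homotopic through realisers of $f$: take $g_0$ at time $0$, $g_1$ at time $1$, and $g_0\cup g_1$ in between.
This is continuous by lemma~\ref{lem:graph}(a).

Now identify $|\Delta^n|$ with a ball.
Suppose given $f:|\Delta^n|\times X\times_B A\to C$ over $A$, together with a realiser $g_0$ of its restriction to the boundary sphere.
Choose a realiser $g$ of $f$.
Put $g$ on the ball of half the radius, and fill the remaining collar with a homotopy of realisers from the boundary value of $g$ to $g_0$.
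The result extends $g_0$ and realises the composite of $f$ with a radial collapse of the collar, which is homotopic to $f$ relative to the boundary.
This lifting property, for all $n\ge0$, characterises homotopy equivalences of Kan complexes.
\end{proof}

To compare this with the slices of $\HH$, we need a fibrancy condition, and later we need it with parameters.
A space over $W\times I$ is \strong{constant} if it is equivalent over $W\times I$ to $Y'\times I$ for some space $Y'$ over $W$.
One can then take $Y'$ to be its restriction to $W\times\{0\}$.
If $B$ is a space over $Z$, a map $Y\to B$ is \strong{$Z$-fibrant} if $H^*Y$ is constant for every homotopy $H:W\times I\to B$ over $Z$, that is, every homotopy whose composite to $Z$ is independent of $I$.
When $Z$ is a point we just say \strong{fibrant}.
These conditions are stable under pullback and under equivalence over $B$.

\begin{lemma}
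\label{lem:fibrant}
A space over $B$ is fibrant if and only if it is equivalent over $B$ to a Hurewicz fibration.
Every map $Y\to B$ between spaces of weight $\le\kappa$ is equivalent in $\HH_{/B}$ to a fibrant family.
\end{lemma}
\begin{proof}
It is classical that a Hurewicz fibration over $W\times I$ is constant; see \cite[\S6]{Dold}.
Conversely, if $Y$ is fibrant, then its pullbacks along the endpoint maps $e_0,e_1:B^I\to B$ are equivalent over $B^I$.
Regard both as spaces over $B$ by means of $e_1$.
Then $e_0^*Y$ is the mapping path fibration of $Y\to B$, while $e_1^*Y$ deformation retracts to $Y$ over $B$.

For the second claim, the mapping path space $Y'$ has weight $\le\kappa$.
Choose an initial map $Y'\to D$, and let $A$ be the image of $Y'\to B\times D$.
The surjection $Y'\to A$ is initial, so any set-theoretic section is continuous.
It is a homotopy inverse over $B$, since points with the same image in $A$ have the same neighbourhoods.
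\end{proof}

\begin{lemma}
\label{lem:invariance}
Let $f:A'\to A$ be an equivalence over $B$ and let $C\to A$ be $B$-fibrant.
Then $f^*C\to C$ is an equivalence over $B$, and for every $X$ over $B$ the following restriction map is bijective:
\[
\pi_0\Map_A(X\times_B A,C)\to\pi_0\Map_A(X\times_B A',C)
\]
\end{lemma}
\begin{proof}
Consider two functors on spaces $T$ over $A$: the first takes $T$ to $T\times_A C$ in the homotopy category of spaces over $B$, and the second takes $T$ to $\pi_0\Map_A(X\times_B T,C)$.
If $H:T\times I\to A$ is a homotopy over $B$, then $H^*C$ is constant, so both functors invert the two end inclusions into $(T\times I,H)$.
It follows that, for any $t:T\to A$ and any $e:T\to T$ homotopic to the identity over $B$, they invert $e:(T,te)\to(T,t)$.
Now let $g$ be a homotopy inverse of $f$ over $B$, and apply the 2-out-of-6 property to:
\[
(A',fgf)\xrightarrow{f}(A,fg)\xrightarrow{g}(A',f)\xrightarrow{f}(A,\id)\qedhere
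\]
\end{proof}

\begin{lemma}
\label{lem:constant}
Let $A$ be a constant family over $W\times I$ and let $C$ be a $W$-fibrant family over $A$.
Then $C$ and $\Pi(A,C)$ are constant spaces over $W\times I$.
\end{lemma}
\begin{proof}
Choose a family $A_0$ over $W$ and an equivalence $f:A_0\times I\to A$ over $W\times I$.
Since $f$ is a homotopy over $W$, we have $f^*C\simeq C_0\times I$ over $A_0\times I$ for some family $C_0$ over $A_0$.
Apply lemma~\ref{lem:invariance} with $B=W\times I$.
The first conclusion gives $C\simeq C_0\times I$ over $B$.
The second, with lemma~\ref{lem:pi}, shows that $\Pi(A,C)$ and $\Pi(A_0\times I,C_0\times I)=\Pi(A_0,C_0)\times I$ represent isomorphic functors on the homotopy category of spaces over $B$.
Hence they are equivalent over $B$.
\end{proof}

\begin{theorem}
\label{thm:lccc}
If $A\to B$ and $C\to A$ are fibrant families, then $\Pi(A,C)$ is fibrant and is their dependent product in $\HH$.
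Consequently, $\HH$ is locally cartesian closed, and dependent products preserve the property of having weight $\le\kappa$, up to homotopy equivalence.
\end{theorem}
\begin{proof}
Pulling back along a homotopy in $B$ and applying lemma~\ref{lem:constant}, we see that $\Pi(A,C)$ is fibrant.
By (S2) and lemma~\ref{lem:fibrant}, the equivalence in lemma~\ref{lem:pi} is then the required universal property.
Given any composable pair of maps, let $\kappa$ bound the weights of the three spaces, and replace the maps in turn by fibrant families using lemma~\ref{lem:fibrant}.
Then $\Pi(A,C)\subseteq B\times D$ has weight $\le\kappa$.
\end{proof}

\begin{remark}
The failure of separation observed in \cite{Low} cannot be avoided by any choice of model: the exponential $\Pi=\Pi(\mathbb{Q},2)$, with $2=\{0,1\}$ discrete, is not homotopy equivalent to a $T_1$ space.
Suppose $\alpha:\Pi\to T$ has a homotopy inverse $\beta$, with $T$ a $T_1$ space.
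Then $g$ and $\beta\alpha(g)$ realise the same function, because $2$ is discrete.
Also, if $g$ and $g'$ realise the same function, then $\alpha(g)=\alpha(g\cup g')=\alpha(g')$.
Let $t_0$ be the image of the realisers of the zero function.
Then $\beta(t)\cdot q=0$ on some neighbourhood $O\times V$ of $(t_0,0)$.
Choose non-empty clopen intervals $V_n\subseteq V$ shrinking to an irrational number.
Their indicator functions, with the zero function at $\infty$, form a continuous map $(\mathbb{N}\cup\{\infty\})\times\mathbb{Q}\to2$.
If $n\mapsto g_n$ realises it, then $\alpha(g_n)\in O$ for large $n$, so the indicator of $V_n$ vanishes on $V$, which is absurd.
\end{remark}

\section{The space of certificates}

We first describe abstractly the operations under which the universe is to be closed.
A \strong{rule} consists of a space $R$ with an initial map $c:R\to D$, a family $K$ over $R$, a family $P$ over $K$, and a family $Q$ over $R$.
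Informally, an instance $i\in R$ says that if the premises $P_{i,k}$ belong to the universe for all $k\in K_i$, then so does the conclusion $Q_i$.
For a continuous map $h$ into $R$, write $K_h$, $P_h$ and $Q_h$ for the pullbacks.
The rule is \strong{sound} if $Q_h$ is constant whenever $h:W\times I\to R$ is such that $P_h\to K_h$ is $W$-fibrant.
In this section and the next, we fix a sound rule.

For subsets $X,Y\subseteq D$, let $\Eq(X,Y)$ be the set of all $\tup{f,g,k,l}$ such that $f\cdot X\subseteq Y$, $g\cdot Y\subseteq X$, the map $(x,s)\mapsto k\cdot\tup{x,s}$ is a homotopy $X\times I\to X$ from the identity to $x\mapsto g\cdot(f\cdot x)$, and $l$ similarly gives a homotopy in $Y$ from the identity to the other composite.
By lemma~\ref{lem:graph}(c), families $X$ and $Y$ over $W$ are equivalent over $W$ if and only if there is a continuous $e:W\to D$ with $e(w)\in\Eq(X_w,Y_w)$ for all $w$.

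Define sets $U_\alpha$ of pairs $(X,z)$, where $X\subseteq D$ and $z\in D$, by recursion on the ordinal $\alpha$.
We put $(X,z)\in U_\alpha$ if $z=\tup{t_0,z_0,t_1,z_1,\ldots}$, where:
\begin{itemize}
\item the \strong{coefficients} $t_n\in I$ have sum $1$, and only finitely many are non-zero;
\item if $t_n=0$, then $z_n=\nil$;
\item if $t_n>0$, then $z_n=\tup{c(i),r,e}$ for some $i\in R$, $r\in D$ and $e\in\Eq(Q_i,X)$ such that $(P_{i,k},r\cdot k)\in\bigcup_{\beta<\alpha}U_\beta$ for all $k\in K_i$.
\end{itemize}
Let $U=\bigcup_\alpha U_\alpha$.
This is a set, and it satisfies the same description with $U$ in place of $\bigcup_{\beta<\alpha}U_\beta$.
The \strong{rank} of a point of $U$ is the least $\alpha$ for which it lies in $U_\alpha$.
Give $U$ the initial topology for $(X,z)\mapsto z$, and let $E$ be the family over $U$ with $E_{(X,z)}=X$.
Both $U$ and $E$ have weight $\le\kappa$.

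A \strong{certificate} for a family $Y$ over $W$ is a continuous map $z:W\to D$ with $(Y_w,z(w))\in U$ for all $w$.
This is the same as a continuous map $\chi:W\to U$ with $\chi^*E=Y$.
We call $Y$ \strong{certifiable} if it has a certificate.

The cozero sets $V_n=\{t_n>0\}$ cover $U$.
For each $u\in V_n$, write $z_n=\tup{c(i_n(u)),r_n(u),e_n(u)}$, where $i_n(u)\in R$ is chosen to witness the definition at the stage $\rank u$.
However the choices are made, $i_n:V_n\to R$ is continuous, because $c$ is initial.
The map $e_n$ shows that:
\begin{equation}
\label{eq:local}
E|_{V_n}\simeq Q_{i_n}\quad\text{over }V_n
\end{equation}
We also have a continuous map $\pi_n:K_{i_n}\to U$, given by $\pi_n(u,k)=(P_{i_n(u),k},r_n(u)\cdot k)$, such that:
\begin{equation}
\label{eq:premises}
\pi_n^*E=P_{i_n},\qquad\rank\pi_n(u,k)<\rank u
\end{equation}

\begin{lemma}
\label{lem:certificates}
\leavevmode
\begin{enumerate}
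\item[(a)] A family equivalent over $W$ to a certifiable family is certifiable.
\item[(b)] If $h:W\to R$ is continuous and $P_h$ is certifiable, then so is $Q_h$.
\item[(c)] Any two certificates for a family are homotopic through certificates for that family.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose $Y\simeq\chi^*E$.
Over the open set $\chi^{-1}V_n$, we have $Q_{i_n\chi}\simeq Y$ by \eqref{eq:local}.
Replace $e_n\chi$ by a continuous map realising this equivalence, and leave the other components unchanged.
The new $z_n$ is continuous on $W$ by lemma~\ref{lem:graph}(a).

(b) Let $r:W\to D$ realise a certificate $K_h\to D$ for $P_h$, and let $e$ realise the identity equivalence of $Q_h$.
Take $t_0=1$ and $z_0=\tup{ch,r,e}$.

(c) This is Milnor's argument.
Suppose two certificates for the family have the same $z_n$ wherever both have $t_n>0$, for every $n$.
Then linear interpolation of the coefficients is a homotopy of certificates; its entries are continuous by lemma~\ref{lem:graph}(a).
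For an injection $\sigma:\mathbb{N}\to\mathbb{N}$, let $\sigma z$ be obtained from $z$ by moving $(t_n,z_n)$ to position $\sigma(n)$ and putting $(0,\nil)$ elsewhere.
Let $\sigma_m(n)$ be $n$ for $n\le m$ and $2n-m$ for $n\ge m$.
Since $\sigma_m(n)=\sigma_{m+1}(n')$ implies $n=n'$, we can interpolate from $\sigma_mz$ to $\sigma_{m+1}z$.
Do this during the interval $[1-2^{-m},1-2^{-m-1}]$, and take $z$ at time $1$.
Each position is eventually stationary, so this is a homotopy from $\sigma_0z$, which uses only even positions, to $z$.
One more interpolation moves a certificate from even to odd positions.
Finally, any certificate in even positions can be interpolated with any certificate in odd positions.
\end{proof}

To prove that $E$ is fibrant we need the following version, with parameters, of Dold's local criterion for fibrations.

\begin{lemma}
\label{lem:locality}
Let $Y$ be a space over $Z\times I$.
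If $Z\times I$ has a countable cover by cozero sets $O_n$ such that each $Y|_{O_n}\to O_n$ is $Z$-fibrant, then $Y$ is constant.
\end{lemma}
\begin{proof}
Write $(z(y),s(y))$ for the image of $y\in Y$, and regard $Y\times I$ as a space over $Z\times I$ by $(y,s)\mapsto(z(y),s)$.
Then $Y$ is constant if and only if the map $y\mapsto(y,s(y))$ is an equivalence over $Z\times I$.
Indeed, this condition is clearly sufficient, is invariant under equivalence, and holds for $Y'\times I$.
By (S3), constancy can therefore be checked on a numerable cover of $Z$.

Let $O_n=\{v_n>0\}$ with $v_n:Z\times I\to I$ continuous.
For $m\ge2$ and indices $n_0,\ldots,n_{m-2}$, put $J_k=[k/m,(k+2)/m]$ and consider the continuous function $z\mapsto\min_k\min_{s\in J_k}v_{n_k}(z,s)$.
The cozero sets of these countably many functions cover $Z$, by compactness of $I$.
So we may assume that $Y$ is constant over each $Z\times J_k$.

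It remains to merge equivalences $f:Y'\times[0,b]\to Y|_{Z\times[0,b]}$ and $g:Y''\times[a,d]\to Y|_{Z\times[a,d]}$, where $0<a<b<d$.
Over $Z\times[a,b]$, the composite of $f$ with a homotopy inverse of $g$ is homotopic to $e\times\id$, where $e:Y'\to Y''$ is its restriction at $a$.
Replacing $g$ by $g\circ(e\times\id)$, we obtain a homotopy $L$ from $f$ to $g$ over $Z\times[a,b]$.
Define $F$ to be $f$ for $s\le a$, $g$ for $s\ge b$, and $L_{(s-a)/(b-a)}(y,s)$ in between.
Then $F$ is homotopic to $f$ over $Z\times[0,b]$ and to $g$ over $Z\times[a,d]$, so it is an equivalence by (S3).
\end{proof}

\begin{lemma}
\label{lem:universe-fibrant}
The family $E\to U$ is fibrant.
\end{lemma}
\begin{proof}
For a family $Y$ over $I$, put:
\[
T(Y)=\{\tau\in D\mid\tau\cdot s\in\Eq(Y_0,Y_s)\text{ for all }s\in I\}
\]
By lemma~\ref{lem:graph}(c), a family $Y$ over $W\times I$ is constant if and only if there is a continuous $\tau:W\to D$ with $\tau(w)\in T(Y_{w,-})$ for all $w$.
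For a path $\gamma$ in $U$, let $\bar\gamma\in D$ be the code of the composite path $I\to U\to D$.
The map $\gamma\mapsto\bar\gamma$ is an initial map $U^I\to D$.
Say that $\rho\in D$ \strong{trivialises} $\gamma$ if $\rho\cdot\bar\gamma\in T(\gamma^*E)$.
Thus:
\begin{itemize}
\item[($*$)] If $G:W\times I\to U$ and $\rho:W\to D$ are continuous and each $\rho(w)$ trivialises $G(w,-)$, then $G^*E$ is constant.
\end{itemize}
It therefore suffices to find a single $\rho$ that trivialises every path.

A \strong{child} of $\gamma$ is a path of the form $\pi_n\delta$, where $\delta$ is a path in $K_{i_n}$ lying over $\gamma\phi$ for some continuous $\phi:I\to I$.
This relation is well-founded.
For suppose each $\gamma_{m+1}$ is a child of $\gamma_m$, by means of $\phi_m$.
By compactness, there are points $s_m\in I$ with $s_m=\phi_m(s_{m+1})$ for all $m$.
By \eqref{eq:premises}, the ranks of the points $\gamma_m(s_m)$ then decrease strictly, which is impossible.

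Now consider the subspace
\[
Z=\{(\rho,\gamma)\in D\times U^I\mid\rho\text{ trivialises every child of }\gamma\}
\]
and the evaluation map $H:Z\times I\to U$.
We claim that $H^*E$ is constant.
By lemma~\ref{lem:locality}, it is enough to show that it is $Z$-fibrant over each $O_n=H^{-1}V_n$.
Let $g:W\times I\to O_n$ be a homotopy over $Z$, say $g(w,s)=(\rho_w,\gamma_w,\phi_w(s))$, and put $h=i_nHg$.
By \eqref{eq:local}, $g^*H^*E\simeq Q_h$.
Since the rule is sound, it suffices to show that $P_h\to K_h$ is $W$-fibrant.

So let $g':W'\times I\to K_h$ be a homotopy over $W$, lying over a map $w:W'\to W$.
Let $G:W'\times I\to U$ be the composite of $g'$ with the projection $K_h\to K_{i_n}$ and with $\pi_n$.
Then $G^*E=g'^*P_h$ by \eqref{eq:premises}.
For each $w'\in W'$, the path $G(w',-)$ is a child of $\gamma_{w(w')}$, so it is trivialised by $\rho_{w(w')}$.
Hence $G^*E$ is constant by ($*$), and the claim follows.

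We now have a continuous $\tau:Z\to D$ with $\tau(\rho,\gamma)\in T(\gamma^*E)$.
The map $(\rho,\gamma)\mapsto(\rho,\bar\gamma)$ is initial, so lemma~\ref{lem:graph}(b) and~(c) give a continuous $F:D\to D$ such that:
\[
F(\rho)\cdot\bar\gamma=\tau(\rho,\gamma)\quad\text{for all }(\rho,\gamma)\in Z
\]
Let $\rho$ be a fixed point of $F$.
If $\rho$ trivialises every child of $\gamma$, then $(\rho,\gamma)\in Z$, so $\rho\cdot\bar\gamma=\tau(\rho,\gamma)$ and $\rho$ trivialises $\gamma$.
By well-founded induction, $\rho$ trivialises every path.
\end{proof}

\section{Univalence}

A \strong{presentation} of a space $Y$ over $W$ is a family $A$ over $W$ together with an equivalence $\phi:Y\to A$ over $W$.
A \strong{concordance} between two presentations is a presentation of $Y\times I$ over $W\times I$ that restricts to them at the two ends.
Write $\iota(x)=\tup{x,\nil,\nil,\ldots}$.

\begin{lemma}
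\label{lem:isotopy}
For every embedding $j:D\to D$, a presentation $(A,\phi)$ is concordant to the presentation obtained by applying $\iota j$ to each fibre.
\end{lemma}
\begin{proof}
For $x=\tup{x_0,x_1,\ldots}$ and $s\in[0,2]$, define $J_s(x)$ as follows, where $n\ge0$:
\[
J_s(x)=\begin{cases}
x&\text{if }s=0\\
\tup{x_0,\ldots,x_{n-1},\nil,x_n,x_{n+1},\ldots}&\text{if }s=2^{-n}\\
\tup{x_0,\ldots,x_{n-1},x_n,x_n,x_{n+1},\ldots}&\text{if }2^{-n-1}<s<2^{-n}\\
\tup{j(x),x_0,x_1,\ldots}&\text{if }1<s<2\\
\iota j(x)&\text{if }s=2
\end{cases}
\]
This is continuous for $s>0$ by lemma~\ref{lem:graph}(a).
It is continuous at $s=0$ because position $n$ holds $x_n$ whenever $s<2^{-n}$.
That observation also recovers $x$ continuously from $(s,J_s(x))$ at $s=0$.
For $2^{-n-1}<s<2^{-n+1}$ we recover $x$ by deleting position $n$, and for $s>1$ we recover it from position $0$.
Thus $(s,x)\mapsto(s,J_s(x))$ is an embedding.
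The family with fibres $J_s(A_w)$ is therefore homeomorphic to $A\times[0,2]$ over $W\times[0,2]$, and rescaling gives the concordance.
\end{proof}

\begin{lemma}
\label{lem:concordance}
Any two presentations of $Y$ are joined by a finite chain of concordances.
\end{lemma}
\begin{proof}
Homotopic equivalences to the same family are concordant.
So we may assume that the presentations are $(A,\phi)$ and $(A',f\phi)$, where $f:A\to A'$ is an equivalence over $W$.
Let $M$ be the space of triples $(w,a,\omega)$, where $a\in A_w$ and $\omega$ is a path in $A'_w$ starting at $f(a)$, and let $q:M\to A'$ take the endpoint of $\omega$.
For every $T$ over $W$, the map $\Map_W(T,M)\to\Map_W(T,A')$ is the mapping path fibration of a homotopy equivalence of Kan complexes, so it is a trivial fibration.
Taking $T=A'$ and then $T=M$, we obtain a section $\sigma$ of $q$ and a homotopy $\sigma q\simeq\id$ over $A'$.

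Define a family $G$ over $W\times I$ by:
\[
G_{w,s}=\begin{cases}
\{\iota\tup{a,\nil,\nil}\mid a\in A_w\}&\text{if }s=0\\
\{\iota\tup{a,\bar\omega,\omega(1)}\mid(w,a,\omega)\in M\}&\text{if }0<s<1\\
\{\iota\tup{\nil,\nil,a'}\mid a'\in A'_w\}&\text{if }s=1
\end{cases}
\]
Let $\Phi:A\times I\to G$ send $(a,s)$ to the triple consisting of $a$, the constant path at $f(a)$, and $f(a)$, with the appropriate entries replaced by $\nil$ when $s$ is $0$ or $1$.

Over $W\times[0,1)$, the first entry gives a map $G\to A\times[0,1)$ that is left inverse to $\Phi$.
It is an equivalence, by shrinking $\omega$ to its starting point.
Over $W\times(0,1]$, the third entry gives a map $G\to A'\times(0,1]$ whose composite with $\Phi$ is $f\times\id$.
It is an equivalence, using $\sigma$ and the homotopy $\sigma q\simeq\id$.
All these maps and homotopies are continuous by lemma~\ref{lem:graph}(a): in each case the distinguished entry is preserved, and the other two are continuous for $0<s<1$ and are $\nil$ at the endpoint.
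Hence $\Phi$ is an equivalence over $W\times I$, by (S3).

Thus $(G,\Phi\circ(\phi\times\id))$ is a concordance.
By lemma~\ref{lem:isotopy}, its ends are concordant to $(A,\phi)$ and $(A',f\phi)$.
\end{proof}

\begin{theorem}
\label{thm:univalent}
For every sound rule, the projection $u:E\to U$ is univalent in $\HH$.
\end{theorem}
\begin{proof}
Let $p:Y\to W$ be any map; we may assume it is a Hurewicz fibration.
Since $u$ is fibrant, the space of squares from $p$ to $u$ is modelled by the strict pullback:
\[
\Map(W,U)\times_{\Map(Y,U)}\Map(Y,E)
\]
A vertex consists of $\chi:W\to U$ and a map $Y\to\chi^*E$ over $W$.
By (S2), it is a pullback square in $\HH$ exactly when the latter map is an equivalence over $W$.
In other words, pullback squares are presentations of $Y$ equipped with certificates.

Suppose we have two of them, and join the presentations by a chain of concordances.
Each family in the chain is equivalent to $Y\times I$, hence certifiable by lemma~\ref{lem:certificates}(a), so each concordance gives an edge of the simplicial set above.
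By lemma~\ref{lem:certificates}(c), two certificates for the same presentation are also joined by an edge.
Thus any two pullback squares from $p$ to $u$ are homotopic.

A map from $S^n$ to the space of pullback squares corresponds to a square from $S^n\times p$ to $u$, where $S^n\times p$ is the colimit of the constant diagram with value $p$.
This square is again a pullback, since colimits in $\HH$ are stable under pullback by theorem~\ref{thm:lccc}.
Applying the previous paragraph to $S^n\times p$, we see that the given map is homotopic to a constant map.
This holds for all $n$, so the space of pullback squares is empty or contractible.
\end{proof}

\section{The closure properties}

We now choose the rule.
It is the disjoint union of the five rules below, where we record the summand in $c$ by means of five distinct points of $I$.

\begin{itemize}
\item \strong{Generators.}
Given a fibrant family $Q$ over a space $R$ of weight $\le\kappa$, take any initial map $c$ and let $K$ be empty.

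\item \strong{Sums} and \strong{products.}
In both cases, $R$ is the \emph{indiscrete} space of pairs $(A,(C_a)_{a\in A})$, where $A$ and the $C_a$ are subsets of $D$, and $c$ is constant.
The fibre of $K$ is $\{\tup{0,\nil}\}\cup\{\tup{1,a}\mid a\in A\}$, where $0,1\in I$.
The premise at $\tup{0,\nil}$ is $A$, and the premise at $\tup{1,a}$ is $C_a$.
The conclusions are $\{\tup{a,x}\mid a\in A,\ x\in C_a\}$ and $\Pi(A,C)$ respectively.

\item \strong{Pullbacks.}
Here $R$ consists of the tuples $(A_0,A_1,A_2,f,g)$, where $A_k\subseteq D$, $f\cdot A_1\subseteq A_0$ and $g\cdot A_2\subseteq A_0$, with the topology induced by $c=\tup{f,g}$.
The fibre of $K$ is a fixed discrete three-point space, and the premises are $A_0,A_1,A_2$.
The conclusion is the set of $\tup{x,\bar\omega,y}$, where $x\in A_1$, $y\in A_2$, and $\omega$ is a path in $A_0$ from $f\cdot x$ to $g\cdot y$.

\item \strong{Pushouts.}
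This is the same, except that $f\cdot A_0\subseteq A_1$, $g\cdot A_0\subseteq A_2$, and the conclusion is the set of elements
\[
\tup{0,x,\nil,\nil},\qquad\tup{t,f\cdot a,a,g\cdot a},\qquad\tup{1,\nil,\nil,y}
\]
where $x\in A_1$, $a\in A_0$, $y\in A_2$ and $0<t<1$.
\end{itemize}

\begin{lemma}
\label{lem:cylinder}
For a continuous map $h$ from $B$ to the space of instances of the pullback rule, $Q_h$ is the fibrewise homotopy pullback of the corresponding diagram of families.
For the pushout rule, $Q_h$ is equivalent over $B$ to the double mapping cylinder.
\end{lemma}
\begin{proof}
The first claim is immediate.
For the second, the evident bijection from the double mapping cylinder to $Q_h$ is continuous by lemma~\ref{lem:graph}(a).
Let $\lambda:I\to I$ be the piecewise linear map that collapses $[0,\frac13]$ to $0$ and $[\frac23,1]$ to $1$.
Reparametrising $t$ by $\lambda$ gives a map in the other direction.
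It is continuous because, on the open sets $t<\frac13$, $t>\frac23$ and $0<t<1$, it is a continuous function of the entries in $A_1$, in $A_2$, and in $(0,1)\times A_0$ respectively.
The linear homotopy from $\id$ to $\lambda$ shows that both composites are homotopic to the identity over $B$; on $Q_h$, continuity again follows from lemma~\ref{lem:graph}(a).
\end{proof}

\begin{lemma}
\label{lem:sound}
The five rules, and their disjoint union, are sound.
\end{lemma}
\begin{proof}
Since $I$ is connected, a map from $W\times I$ to the disjoint union splits $W$ into clopen pieces, so we may treat the rules separately.
For generators, soundness is the assumption that $Q$ is fibrant.
For sums and products, $K_h=(W\times I)\amalg A$, and the hypothesis says that $A$ is constant and $C\to A$ is $W$-fibrant; so lemma~\ref{lem:constant} applies.

For pullbacks and pushouts, the hypothesis implies that the three families are constant.
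Every map $Y'\times I\to Y''\times I$ over $W\times I$ is homotopic over $W\times I$ to the product of $\id_I$ with its restriction at $0$.
Hence the diagram is isomorphic, in the homotopy category over $W\times I$, to the product of $I$ with a diagram over $W$.
Both constructions commute with $-\times I$, so $Q_h$ is constant by (S1) and lemma~\ref{lem:cylinder}.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $\kappa$ be an infinite cardinal and let $p$ be a continuous map between spaces of weight $\le\kappa$.
There is a univalent morphism $u:E\to U$ of $\HH$, with $E$ and $U$ of weight $\le\kappa$, such that the class $\mathcal{S}$ of morphisms classified by $u$ has these properties:
\begin{enumerate}
\item[(a)] $p\in\mathcal{S}$.
\item[(b)] If $A\to W$ and $C\to A$ are in $\mathcal{S}$, then so are their composite and their dependent product.
\item[(c)] For every space $W$, the objects of $\HH_{/W}$ that lie in $\mathcal{S}$ are closed under limits and colimits indexed by simplicial sets with at most $\kappa$ simplices.
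\item[(d)] If $A\to W$ is in $\mathcal{S}$, then so is its diagonal $A\to A\times_WA$.
\end{enumerate}
\end{theorem}
\begin{proof}
Form the disjoint union of $p$, $\nil\to1$, $1\to1$ and $\kappa\to1$, where $\kappa$ is discrete.
Replace it by a fibrant family using lemma~\ref{lem:fibrant}, and use this family in the rule for generators.
By lemma~\ref{lem:sound} and theorem~\ref{thm:univalent}, the resulting $u$ is univalent.
Since $u$ is fibrant, an object of $\HH_{/W}$ lies in $\mathcal{S}$ if and only if it is equivalent to a certifiable family, and certifiable families are fibrant.
We now apply lemma~\ref{lem:certificates}(b) to each rule.

The rule for generators shows that $\mathcal{S}$ contains the four chosen maps.
This proves (a), and shows that $\mathcal{S}$ contains $\nil\to W$, $\id_W$ and $\kappa\times W\to W$ for every $W$.

For (b), represent $A$ by a certifiable family over $W$, and then $C$ by a certifiable family over $A$.
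The map $h(w)=(A_w,(C_{w,a})_a)$ is continuous, its codomain being indiscrete, and $P_h$ is certifiable.
Hence the composite and $\Pi(A,C)$ are certifiable.
The latter is the dependent product by theorem~\ref{thm:lccc}.

For (c), first take a cospan or span in $\HH_{/W}$ whose objects lie in $\mathcal{S}$.
Represent the objects by certifiable families and, using (S2), the morphisms by maps over $W$.
Realising these maps gives a continuous $h:W\to R$ with $P_h$ certifiable.
So $Q_h$ is certifiable, and it is the pullback or pushout in $\HH_{/W}$ by lemma~\ref{lem:cylinder}, (S1) and (S2).
Next, certifiable families $A_j$ over $W$, for $j\in\kappa$, form a certifiable family over $\kappa\times W$.
Applying (b) along $\kappa\times W\to W$ gives their coproduct and their product.
Smaller index sets are handled by padding with initial or terminal objects.
All the limits and colimits in (c) are built from these \cite[\S4.4.2]{Lurie}.

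Finally, the diagonal of $A\to W$, as an object over $A\times_WA$, is the pullback of the two tautological sections of the base change of $A$.
So (d) follows from (c).
\end{proof}

\begin{corollary}
\label{cor:topos}
$\HH$ is a complete and cocomplete elementary $\infty$-topos.
For each infinite $\kappa$, the full subcategory of spaces of weight $\le\kappa$ is also an elementary $\infty$-topos.
In particular, this holds for second-countable spaces.
\end{corollary}
\begin{proof}
Every map satisfies the hypothesis of theorem~\ref{thm:main} for some $\kappa$, so the first claim follows from (S1) and theorems~\ref{thm:lccc} and~\ref{thm:main}.
The subcategory is closed under finite limits, since homotopy pullbacks preserve weight $\le\kappa$, and under dependent products, by theorem~\ref{thm:lccc}.
It contains the universes provided by theorem~\ref{thm:main}.
\end{proof}

Applying theorem~\ref{thm:main} repeatedly to the disjoint union of $u$ and $U\to1$ gives a cumulative hierarchy of universes, each belonging to the next, without increasing the weight.
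On the other hand, no single universe contains all the monomorphisms.

\begin{theorem}
\label{thm:no-omega}
No morphism of $\HH$ classifies every monomorphism.
In particular, $\HH$ has no subobject classifier.
\end{theorem}
\begin{proof}
Let $m$ be a map with codomain $\Omega$, and let $\lambda$ be a regular cardinal greater than both $|\Omega|$ and $2^{\aleph_0}$.
Let $B$ be a set of cardinality $\lambda$ whose proper closed subsets are the subsets of cardinality $<\lambda$.
The image of any path in $B$ is a discrete subspace, so all paths in $B$ are constant.
Therefore the inclusion $\{b\}\to B$ of a point is a Hurewicz fibration.
Its diagonal is a homeomorphism, so it is a monomorphism in $\HH$.
Its homotopy fibre is a point over $b$ and is empty over all other points.

Now let $\chi:B\to\Omega$ be continuous.
The preimage of some $o\in\Omega$ has cardinality $\lambda$, hence is dense, so $\chi(B)$ lies in the closure of $\{o\}$.
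Each point $x$ of that closure is joined to $o$ by the path that is $x$ at time $0$ and $o$ afterwards.
Thus all homotopy fibres of the pullback of $m$ along $\chi$ are equivalent, and this pullback cannot be $\{b\}\to B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} D. Apol and M. Petrowitsch, \emph{Elementary $\infty$-toposes from type theory}, preprint.

\bibitem{BBS} A. Bauer, L. Birkedal and D. S. Scott, \emph{Equilogical spaces}, Theoret. Comput. Sci. 315 (2004), 35--59.

\bibitem{BM:univalent} B. van den Berg and I. Moerdijk, \emph{Univalent completion}, arXiv:1508.04021.

\bibitem{BM:exact} B. van den Berg and I. Moerdijk, \emph{Exact completion of path categories and algebraic set theory, Part I}, arXiv:1603.02456.

\bibitem{Besten} M. den Besten, \emph{On homotopy exponentials in path categories}, arXiv:2010.14313.

\bibitem{CR} A. Carboni and G. Rosolini, \emph{Locally cartesian closed exact completions}, J. Pure Appl. Algebra 154 (2000), 103--116.

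\bibitem{CCHM} C. Cohen, T. Coquand, S. Huber and A. M\"ortberg, \emph{Cubical type theory: a constructive interpretation of the univalence axiom}, TYPES 2015, LIPIcs 69 (2018).

\bibitem{Dold} A. Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. 78 (1963), 223--255.

\bibitem{Emmenegger} J. Emmenegger, \emph{The Fullness Axiom and exact completion of homotopy categories}, arXiv:1808.09905.

\bibitem{GK} D. Gepner and J. Kock, \emph{Univalence in locally cartesian closed $\infty$-categories}, Forum Math. 29 (2017), 617--652.

\bibitem{Low} Z. L. Low, \emph{The classical homotopy category is cartesian closed}, arXiv:2610.20428.

\bibitem{Lurie} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{Maruyama} Y. Maruyama, \emph{Homotopy type theory and elementary $\infty$-toposes: proof of the internal language conjecture}, arXiv:2612.00624.

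\bibitem{May} J. P. May, \emph{Classifying spaces and fibrations}, Mem. Amer. Math. Soc. 155 (1975).

\bibitem{Milnor} J. Milnor, \emph{Construction of universal bundles, II}, Ann. of Math. 63 (1956), 430--436.

\bibitem{Petrowitsch} M. Petrowitsch, \emph{Homotopy type theory as the internal language of elementary $\infty$-toposes}, arXiv:2612.10708.

\bibitem{Rijke} E. Rijke, \emph{The join construction}, arXiv:1701.07538.

\bibitem{Rosicky} J. Rosick\'y, \emph{Cartesian closed exact completions}, J. Pure Appl. Algebra 142 (1999), 261--270.

\bibitem{SV} C. Sattler and A. Vezzosi, \emph{Partial univalence in $n$-truncated type theory}, LICS 2020, arXiv:2005.00260.

\bibitem{Scott} D. Scott, \emph{Data types as lattices}, SIAM J. Comput. 5 (1976), 522--587.

\bibitem{Shulman} M. Shulman, \emph{Elementary $(\infty,1)$-topoi}, The $n$-Category Caf\'e, 4 April 2017.

\bibitem{Uemura} T. Uemura, \emph{Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing}, TYPES 2018, LIPIcs 130 (2019).

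\end{thebibliography}
\end{document}
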